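\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Dopt}{D_{\mathrm{opt}}}

\title[Disk packings of random surfaces]{The density of disk packings of random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $r\ge 1$ the densest packing of a Weil--Petersson random surface of large genus by disks of radius $r$ has density $re^{-r}$, up to an absolute multiplicative constant. For random covers of a fixed surface the density also decays exponentially in $r$, so for large $r$ neither model comes close to the optimal density of the hyperbolic plane. The problem was raised by Bowen, Michelen and Perkins.
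\end{abstract}
\maketitle

An \emph{$r$-packing} of a closed hyperbolic surface $X$ is a family of pairwise disjoint embedded open disks of radius $r$. Its \emph{density} is the proportion of the area of $X$ which it covers, and $D(X,r)$ denotes the largest density of an $r$-packing. Bowen and Radin \cite{BR} defined the optimal density $\Dopt(r)$ of the hyperbolic plane by means of invariant random packings. Bowen \cite{Bowen} proved that it is the supremum of the densities of periodic packings. Every packing of $X$ lifts to a periodic packing, so $D(X,r)\le\Dopt(r)$. The regular triangulations of the plane show that this upper bound stays away from zero as $r$ grows.

Among the open questions at the end of \cite{BMP}, Bowen, Michelen and Perkins propose to study $D(X,r)$ for a random surface $X$. They consider two models: a surface of large genus sampled from the Weil--Petersson measure, and a random cover of large degree of a fixed surface. In both models the surface looks like the hyperbolic plane around most of its points, so the first thing to decide is whether $D(X,r)$ tends to $\Dopt(r)$. We know of no earlier upper bound, in either model, better than those valid for all surfaces.

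We show that the answer is negative for all large $r$ in both models (Corollary~\ref{cor:gap}). In the Weil--Petersson model we find the exact order of magnitude. There are absolute constants $c,C>0$ such that for every $r\ge1$ we have
\[
c\,re^{-r}\le D(X,r)\le C\,re^{-r}
\]
with probability tending to one as the genus tends to infinity (Theorem~\ref{thm:main}). For random covers we prove an upper bound of the form $Ce^{-\eta r}$ with $\eta>0$ (Theorem~\ref{thm:covers}). We do not prove that $D(X,r)$ converges.

The lower bound follows from a colouring theorem of Alon, Krivelevich and Sudakov \cite{AKS}, and the work is in the upper bound. It is an analogue of Bollob\'as' first moment bound for the independence ratio of a random regular graph \cite{Bollobas}. A first moment argument needs an estimate, exponentially small in the genus $g$, for the probability that given disks are disjoint. Counting surfaces by combinatorial type, as Guth, Parlier and Young do in \cite{GPY}, determines volumes up to a factor $C^g$. This is too coarse here, because the relevant probabilities are of order $\exp(-cr^2e^{-2r}g)$.

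We therefore compare moduli spaces with each other. First we puncture the surface at the centres of the disks. By the Schwarz lemma this costs only a bounded factor of volume per puncture (Lemma~\ref{lem:volume}), and it turns large disks into large horoballs, in the spirit of Brooks \cite{Brooks}. Then we show that large horoballs are unlikely to be disjoint (Theorem~\ref{thm:switch}). For this we adapt the switching method of McKay and Wormald (see \cite{Wormald}). Our switching shortens the diagonal of an ideal quadrilateral until two horoballs overlap. In Penner's coordinates it is a translation, so it preserves volume exactly. Random covers need a different and simpler argument, which is given in Appendix~\ref{sec:covers}.

\section{Definitions}

All surfaces are oriented, and all hyperbolic metrics on them are complete. The letters $c$ and $C$ denote positive constants which may change from line to line. They are absolute except in the Appendix. We write $\inj_X(x)$ for the injectivity radius of $X$ at $x$.

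Let $\M_{g,N}$ be the moduli space of hyperbolic surfaces of genus $g\ge 3$ with $N$ labelled cusps, and let $\M_g=\M_{g,0}$. We denote the Weil--Petersson volume by $\Vol$ and put $V_{g,N}=\Vol(\M_{g,N})$. The probability measure $\Vol/V_{g,0}$ on $\M_g$ is denoted by $\PP_g$. We need two results of Mirzakhani. First, $V_{g,N+1}\le C(2g-2+N)V_{g,N}$ by \cite[Lemma 3.2]{Mirzakhani}, hence
\begin{equation}\label{eq:V}
V_{g,N}\le (Cg)^N V_{g,0}\qquad\text{for }N\le g.
\end{equation}
Second, for every fixed $R$ we have (see \cite[Section 4]{Mirzakhani} or \cite{Monk})
\begin{equation}\label{eq:BS}
\frac{\area\{x\in X:\inj_X(x)\le R\}}{\area X}\longrightarrow 0\qquad\text{in $\PP_g$-probability as }g\to\infty.
\end{equation}

A \emph{decoration} of $Z\in\M_{g,N}$ is a choice of a closed horocycle around each cusp. It is determined by the lengths $L_1,\dots,L_N$ of these horocycles, which may be arbitrary positive numbers. The \emph{size} of a horoball in $Z$ is the length of its horocycle. In the universal cover $\HH$ we call the parabolic fixed points \emph{cusps} as well, and a decoration assigns a closed horoball $H_p$ to each cusp $p$. For $t>0$ let $tH_p$ be the horoball obtained by moving $\partial H_p$ away from $p$ by the signed distance $\log t$. This multiplies its size by $t$.

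We write $pq$ for the geodesic joining distinct cusps $p$ and $q$, and call its image in $Z$ an \emph{arc}. The points $pq\cap\partial H_p$ and $pq\cap\partial H_q$ are its \emph{feet}. Its \emph{lambda length} is $\lambda(p,q)=e^{\delta/2}$, where $\delta$ is the signed distance from $H_p$ to $H_q$. Thus the two horoballs overlap if and only if $\lambda(p,q)<1$. In the upper half-plane, horoballs of Euclidean diameters $d,d'$ based at $x,x'$ have lambda length $|x-x'|/\sqrt{dd'}$. The horoball $\{y\ge h\}$ and a horoball of diameter $d$ have lambda length $\sqrt{h/d}$. The \emph{corner} at $p$ of an ideal triangle $pqw$ is the distance along $\partial H_p$ between the feet of $pq$ and $pw$. It equals
\begin{equation}\label{eq:corner}
\frac{\lambda(q,w)}{\lambda(p,q)\lambda(p,w)},
\end{equation}
and $H_p$ is disjoint from $qw$ if and only if this corner is less than $2$.

By the work of Penner \cite{Penner87,Penner92}, the logarithms of the lambda lengths of the arcs of any ideal triangulation are global coordinates on the decorated Teichm\"uller space. The measure $\nu=\prod_e d\log\lambda_e$ does not depend on the triangulation. Up to a factor depending only on $g$ and $N$,
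\begin{equation}\label{eq:Penner}
d\nu=d\Vol\;\prod_{i=1}^N d\log L_i.
\end{equation}
Indeed, the Weil--Petersson form has constant coefficients in these coordinates, and the $\log L_i$ are affine coordinates along its kernel.

\section{Punctures and the Schwarz lemma}

In this section $X\in\M_g$, the points $p_1,\dots,p_N$ are the centres of an $s$-packing of $X$ with $s\ge2$, and $Z\in\M_{g,N}$ is the Riemann surface $X\setminus\{p_1,\dots,p_N\}$ with its own hyperbolic metric. We write the two metrics as $\sigma_X|dz|$ and $\sigma_Z|dz|$. If we uniformize $X$ by the unit disk $\DD$ so that $0$ lies over $p_i$, then the preimage of $Z$ is contained in $\DD^*=\DD\setminus\{0\}$. The Schwarz lemma gives
\begin{equation}\label{eq:Schwarz}
\sigma_Z\ge\frac{1}{|z|\log(1/|z|)}\ge\sigma_X.
\end{equation}

\begin{lem}\label{lem:cusps}
\begin{enumerate}[(a)]
\item The open horoballs of size $e^s$ in $Z$ are embedded and pairwise disjoint.
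\item Assume that $\inj_X(p_i)>2\ell+s+1$ for all $i$. Then every geodesic loop in $Z$ of length at most $\ell$, which comes within distance $\ell$ of a horoball of size $e^s$, meets a horoball of size $7$.
\end{enumerate}
\end{lem}

\begin{proof}
The horoballs of size $1$ are embedded and disjoint on every surface. Uniformize $X$ as above and put $y=\frac1{2\pi}\log(1/|z|)$. By \eqref{eq:Schwarz}, the horocycle of length $1$ around $p_i$ lifts to a closed curve around $0$ of length at most $1$, both in $\DD^*$ and in $\DD$. Hence the horoball which it bounds lies in $\{y\ge 1/2\}$, and within $X$-distance $1$ of $p_i$. On the boundary of the disk of radius $s$ about $p_i$ we have $y=\pi^{-1}\operatorname{artanh}(e^{-s})\le e^{-s}/2$. By \eqref{eq:Schwarz}, every path from the horoball to this boundary has $Z$-length at least $s$.

Take the common perpendicular of two distinct lifts to $\HH$ of horoballs of size $1$. Its image in $Z$ cannot stay in one of the punctured disks, since then it would be homotopic into the horoball. So it has an initial and a final segment which do not overlap and have length at least $s$ each. This proves (a).

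Since $7>2\pi$, we can replace the horoballs of size $7$ by disks so as to obtain a metric of nonpositive curvature on the closed surface. This is the two-dimensional case of the Gromov--Thurston construction (see \cite{BH}): use $dt^2+f(t)^2d\theta^2$ with a convex function $f$ which equals $t$ near $0$ and is a multiple of $e^t$ when $2\pi f\ge7$. A geodesic loop which avoids these horoballs is geodesic in the new metric, so it is not contractible in $X$. If it has length at most $\ell$ and comes within distance $\ell$ of the horoball of size $e^s$ around $p_i$, then by \eqref{eq:Schwarz} it yields a noncontractible loop at $p_i$ of $X$-length at most $\ell+2(\ell+s+1)$. This contradicts the assumption of (b).
\end{proof}

Away from a null set, a point of $\M_{g,N}$ is a surface $X\in\M_g$ together with $N$ distinct labelled points. Hence $d\Vol(X)\prod_i d\area_X(p_i)$ is a measure on $\M_{g,N}$.

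\begin{lem}\label{lem:volume}
At every point $Z$ as above we have
\[
d\Vol(Z)\ge c^N\,d\Vol(X)\prod_{i=1}^N d\area_X(p_i).
\]
\end{lem}

\begin{proof}
We use the standard description of cotangent spaces (see \cite{Hubbard}). The cotangent space at $Z$ consists of the meromorphic quadratic differentials on $X$ with at most simple poles at the $p_i$. The Weil--Petersson norm is given by $\|\varphi\|_Z^2=\int|\varphi|^2\sigma_Z^{-2}\,dx\,dy$, up to a universal factor which only affects $c$. The holomorphic differentials form the pullback of the cotangent space at $X$. The pairing of $\varphi$ with a motion of $p_i$ with velocity $v$ is a universal multiple of the residue of $v\varphi$ at $p_i$.

Fix $i$ and write $X=\DD/\Gamma$ with $0$ over $p_i$. The Poincar\'e series $\varphi_i=\sum_{\gamma\in\Gamma}\gamma^*(dz^2/z)$ has its only pole at $p_i$. Moreover
\[
\frac{|\varphi_i|}{\sigma_X^2}\le u:=\sum_{\gamma\in\Gamma}\frac{(1-|\gamma z|^2)^2}{4|\gamma z|},\qquad
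\int_X u\,d\area=\int_\DD\frac{dx\,dy}{|z|}=2\pi.
\]
The orbit of $0$ is $2$-separated and $(1-|\gamma z|^2)^2\le 16e^{-2d(z,\gamma^{-1}0)}$. Therefore $u\le C$ outside the disk of radius $1$ about $p_i$, and $u\le C/|z|$ inside it. Using the two bounds in \eqref{eq:Schwarz} we get
\[
\|\varphi_i\|_Z^2\le C\int_Xu\,d\area+C\int_\DD\log^2|z|\,dx\,dy\le C.
\]

Let $\psi_1,\dots,\psi_{3g-3}$ be a basis of the holomorphic differentials which is orthonormal for $\|\cdot\|_X$. Since $\sigma_Z\ge\sigma_X$, we have $\|\psi_j\|_Z\le1$. By Hadamard's inequality, the Gram determinant of the basis $(\psi_j,\varphi_i)$ with respect to $\|\cdot\|_Z$ is at most $C^N$. The volume element $d\Vol(Z)$ is the volume element defined by this basis divided by the Gram determinant. The volume element defined by the basis is $d\Vol(X)\prod_i d\area_X(p_i)$, up to a universal factor for each $i$.
\end{proof}

\section{Visibility and ideal quadrilaterals}

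Let $Z$ be a decorated surface. We say that $pw$ is \emph{$t$-visible} if it is disjoint from $tH_z$ for every cusp $z\ne p,w$. For $t=1$ we simply say \emph{visible}. The horoballs in the next lemma are allowed to overlap.

\begin{lem}\label{lem:visible}
\begin{enumerate}[(a)]
\item Let $J\subset\partial H_p$ be an interval of length $2$. Then $\sum\lambda(p,w)^{-2}\le5$, where the sum runs over the visible geodesics $pw$ with a foot in $J$ and $\lambda(p,w)\ge1$.
\item Let $o\in\HH$ lie outside all open horoballs. Then $\sum\lambda(p,w)^{-2}\le C$, where the sum runs over the $3$-visible geodesics $pw$ passing within distance $1$ of $o$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) let $H_p=\{y\ge1\}$. Then $H_w$ has diameter $d_w=\lambda(p,w)^{-2}\le1$. Visibility implies that distinct cusps $w,w'$ in the sum satisfy $|w-w'|>\max(d_w,d_{w'})/2$. So the intervals of length $d_w/2$ centred at these cusps are disjoint, and they lie in an interval of length $5/2$.

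For (b) let $pw$ be a geodesic in the sum, and let $o'\in pw$ be within distance $1$ of $o$. The ray from $o$ to $p$ stays within distance $1$ of the ray from $o'$ to $p$. Since $\log3>1$, it misses $H_z$ for all $z\ne p,w$. Its depth in $H_w$ is at most $2$. Thus $p$, and likewise $w$, belongs to the set $\mathcal S$ of cusps $v$ such that the ray from $o$ to $v$ misses $e^{-3}H_z$ for all $z\ne v$. A horoball at distance $\delta$ from $o$ subtends the angle $2\arcsin e^{-\delta}$. Arguing as in (a) on the circle of directions at $o$, we get $\sum_{v\in\mathcal S}e^{-d(o,H_v)-3}\le2\pi$. It remains to note that $\lambda(p,w)^{-2}\le e^{2-d(o,H_p)-d(o,H_w)}$.
\end{proof}

Put $A=10^4$. Let $0<\rho\le1$ and $1\le N\le g$. We call a decorated surface of genus $g$ with $N$ cusps \emph{$\rho$-separated} if the following conditions hold.
\begin{enumerate}[(S1)]
\item All lambda lengths are at least $A$.
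\item Every horocycle has length at least $20$, and the total length is at least $\rho g$.
\item Every geodesic loop of length at most $C_0/\rho$, which comes within distance $C_0/\rho$ of a horocycle, meets the image of some $e^{-1}H_p$.
\end{enumerate}
Here $C_0\ge1$ is an absolute constant to be fixed in the proof of Lemma~\ref{lem:systems}. For the rest of this section $Z$ is $\rho$-separated and $\Lambda_0=72/\rho$. Our aim is to find many ideal quadrilaterals in $Z$. We choose first their diagonals and then their remaining vertices.

We call $pq$ \emph{minimal} if $\lambda(p,q)\le\lambda(p,z)+\lambda(z,q)$ for all cusps $z\neq p,q$. The \emph{windows} of an arc $e$ are the two horocyclic intervals of radius $2/\lambda_e$ centred at its feet.

\begin{lem}\label{lem:diagonals}
There is a finite family $\mathcal E$ of minimal arcs with $\lambda_e\le\Lambda_0$ such that windows of distinct arcs of $\mathcal E$ are disjoint and $\sum_{e\in\mathcal E}\lambda_e^{-1}\ge\rho g/80$.
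\end{lem}

\begin{proof}
Decompose $\HH$ into cells according to the nearest horoball. The boundaries of the cells project to a spine of $Z$ with at most $6g-6+3N\le9g$ edges \cite{BE}. Each edge is dual to an arc. If $H_p=\{y\ge1\}$, then the points closer to $H_q$ than to $H_p$ form the half-disk with centre $q$ and radius $1/\lambda(p,q)$. If $\lambda(p,q)>\lambda(p,z)+\lambda(z,q)$, then by \eqref{eq:corner} the half-disk of $q$ lies strictly inside the half-disk of $z$. Hence all dual arcs are minimal.

Project the edge dual to an arc $f$ orthogonally to the horocycles on its two sides. By reflection in the edge, these two \emph{shadows} have the same length. Each lies within $1/\lambda_f$ of a foot of $f$, and all shadows together tile the horocycles. The arcs with $\lambda_f>\Lambda_0$, counted with one shadow each, account for length at most $18g/\Lambda_0=\rho g/4$. So the other arcs account for length at least $\rho g/4$.

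Go through the latter arcs in the order of increasing lambda length, and put an arc in $\mathcal E$ if its windows miss the windows of the arcs selected before. Every arc $f$ on the list has a window meeting a window of some $e\in\mathcal E$ with $\lambda_e\le\lambda_f$. One shadow of $f$ then lies within $5/\lambda_e$ of a foot of $e$. Therefore $\rho g/4\le\sum_{e\in\mathcal E}20/\lambda_e$.
\end{proof}

We call a cusp $w$ an \emph{apex} of $pq$ if both $pw$ and $qw$ are $3$-visible and
\begin{equation}\label{eq:ratio}
0.9\le\lambda(q,w)/\lambda(p,w)\le1.1.
\end{equation}

\begin{lem}\label{lem:apex}
If $pq$ is minimal, then the apexes $w$ on either given side of $pq$ satisfy
\[
\sum_w\lambda(p,w)^{-2}\ge\frac1{80\,\lambda(p,q)}.
\]
\end{lem}

\begin{proof}
Put $\Lambda=\lambda(p,q)$. Choose coordinates in which $q=0$, $H_p=\{y\ge\Lambda\}$, and the given side is the positive one. For a cusp $z\ne p,q$ we have $|z|=\lambda(q,z)/\lambda(p,z)$, and $H_z$ has diameter $d_z=\Lambda/\lambda(p,z)^2$. Minimality and (S1) give $d_z\le(1+|z|)/A$. The inversion in the unit circle exchanges $H_p$ and $H_q$, and it takes $H_z$ to a horoball of diameter $d_z/z^2$ at $1/z$.

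Let $\xi\in[1/2,2]$. Say that $z\ne p,q$ \emph{blocks} $\xi$ if $3H_z$ meets one of the geodesics $p\xi$ and $q\xi$. In the first case $|z-\xi|\le\frac32d_z$, which forces $|z|\le3$ and $d_z\le4/A$. In the second case the same holds after the inversion. In both cases it follows that
\begin{equation}\label{eq:block}
|z-\xi|\le2d_z\qquad\text{and}\qquad d_z\le20/A.
\end{equation}
If $z$ blocks a cusp $w\ne z$, then $A\le|z-w|/\sqrt{d_zd_w}$ and \eqref{eq:block} give $d_z\ge2d_w$. Note also that $3H_q$ misses $p\xi$ and $3H_p$ misses $q\xi$, because $\Lambda\ge A$.

By ergodicity of the geodesic flow, almost every $\xi\in[0.95,1.05]$ is blocked by some cusp $z_0$. As long as $z_j$ is blocked by another cusp, call one such cusp $z_{j+1}$. The diameters at least double at each step, so \eqref{eq:block} gives by induction $|z_j-\xi|\le4d_{z_j}\le80/A$. Hence the process stops, and it stops at an apex $w$ with $|w-\xi|\le4d_w$. Thus $\sum_w8d_w\ge0.1$, which is the claim.
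\end{proof}

A \emph{marked quadrilateral} is an ideal quadrilateral with consecutive cusps $p,w,q,w'$ in counterclockwise order, taken up to deck transformations. Its \emph{diagonal} is the oriented arc $pq$. A \emph{$K$-system} is an ordered $K$-tuple of marked quadrilaterals which, together with their sides, are embedded in $Z$ and pairwise disjoint. A marked quadrilateral is \emph{admissible} if $\lambda(p,q)\le\Lambda_0$ and $w,w'$ are apexes of $pq$. A system is admissible if all its members are. We put
\[
\omega(Q)=\frac{\lambda(p,q)}{\Lambda_0}\,\lambda(p,w)^{-2}\lambda(p,w')^{-2}.
\]

\begin{lem}\label{lem:systems}
There is $c_1>0$ such that for every positive integer $K\le c_1\rho^2g$ we have
\[
\sum_{(Q_1,\dots,Q_K)}\ \prod_{j=1}^K\omega(Q_j)\ge(c_1\rho^2g)^K,
\]
where the sum runs over the admissible $K$-systems in $Z$.
\end{lem}

\begin{proof}
Fix an oriented lift $pq$ of each arc of $\mathcal E$. We define a random admissible quadrilateral $Q$. Choose $e\in\mathcal E$ with probability proportional to $\lambda_e^{-1}$. Then choose independently one apex on each side, with probabilities proportional to $\lambda(p,\cdot)^{-2}$. By Lemmas~\ref{lem:diagonals} and~\ref{lem:apex}, every outcome satisfies
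\begin{equation}\label{eq:prob}
\PP(Q)\le\frac{80^3\lambda(p,q)}{\rho g}\,\lambda(p,w)^{-2}\lambda(p,w')^{-2}\le\frac{C\,\omega(Q)}{\rho^2g}.
\end{equation}
So it is enough to show that $K$ independent copies of $Q$ form a system with probability at least $4^{-K}$.

Consider one of the four sides of $Q$, oriented towards the apex. By \eqref{eq:corner} and \eqref{eq:ratio}, its initial foot lies in a window of $e$. A point lies in the windows of at most one arc of $\mathcal E$. Using Lemmas~\ref{lem:diagonals} and~\ref{lem:apex} and \eqref{eq:ratio} again, we see that this side equals a given oriented arc $a$ with probability at most $C\lambda_a^{-2}/(\rho g)$.

Let $Z_1$ be the set of points of $Z$ which lie outside the open horoballs and have injectivity radius at least $1/2$. Let $\mathcal N$ be a maximal $1$-separated subset of $Z_1$. Comparing areas we get $|\mathcal N|\le Cg$. By the previous paragraph and Lemma~\ref{lem:visible}(b), for each $o\in\mathcal N$,
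\begin{equation}\label{eq:flux}
\mathbb E\,\#\{\text{lifts of $o$ within distance $1$ of a side of }Q\}\le\frac{C}{\rho g}.
\end{equation}
Summing over $\mathcal N$, the expected number of lifted points of $\mathcal N$ within distance $1$ of a side is at most $C_1/\rho$, where $C_1\ge1$ does not depend on $C_0$. Put $\ell_0=4C_1/\rho$ and $C_0=20C_1$, so that $4\ell_0+4\le C_0/\rho$.

Call $Q$ \emph{short} if on each side the segment between the feet has length at most $\ell_0$. By (S3), every point outside the open horoballs and within distance $\ell_0$ of a horocycle belongs to $Z_1$. So if $Q$ is not short, then one of its sides contains a segment of length $\ell_0$ lying over $Z_1$. This segment passes within distance $1$ of at least $\ell_0/2$ lifted points of $\mathcal N$. By Markov's inequality, $Q$ is short with probability at least $1/2$.

We claim that a short $Q$ is embedded. Since its sides are visible, it meets only the horoballs at its vertices. By \eqref{eq:corner}, \eqref{eq:ratio}, (S1) and minimality, it meets each of the four horocycles in an interval of length less than $1$. Let $Q^0$ be the compact set left after removing the open horoballs. Its convex hull has diameter at most $4\ell_0+4$ and misses every $e^{-1}H_z$. If two points of $Q^0$ had the same image in $Z$, then the segment between them would contradict (S3). If two points of $Q$ inside the horoballs had the same image, then moving them radially to the horocycles would give two such points of $Q^0$. This proves the claim.

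Say that two quadrilaterals \emph{clash} if some point of $\mathcal N$ is within distance $1$ of a side of each. Two short quadrilaterals which do not clash have disjoint boundaries. Indeed, outside the horoballs their sides lie in $Z_1$, and inside the horoballs the sides are radial. Their interiors are then disjoint too. Otherwise two lifts would intersect in an ideal polygon, every side of which is a side of one lift and a diagonal of the other. The two diagonals of a quadrilateral cross, so this polygon would have at most two sides.

At most $C/\rho$ points of $\mathcal N$ lie within distance $1$ of the sides of a given short quadrilateral. By \eqref{eq:flux}, an independent copy of $Q$ clashes with it with probability at most $C/(\rho^2g)$. Now choose $Q_1,\dots,Q_K$ one after another. If $c_1$ is small and the previous choices are short, then the next one is short and clashes with none of them with probability at least $1/4$. Together with \eqref{eq:prob} this proves the lemma, after decreasing $c_1$.
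\end{proof}

\section{The packing density}

We now turn the supply of quadrilaterals into a volume estimate and deduce the main theorem. Let $\QQ=(Q_1,\dots,Q_K)$ be a $K$-system, regarded up to isotopy, and let $m\in\mathbb Z^K$. Put $\kappa=10/9$. Extend the sides and the diagonals of $\QQ$ to an ideal triangulation. The \emph{switching} $\Phi_{\QQ,m}$ is the map of the decorated Teichm\"uller space which multiplies the lambda length of the diagonal of $Q_j$ by $\kappa^{-m_j}$ and keeps all other coordinates. It changes the decorated surface only inside the quadrilaterals, so it does not depend on the extension. It preserves $\nu$.

\begin{lem}\label{lem:after}
Let $\QQ$ be an admissible $K$-system in a $\rho$-separated surface $Z$. Choose $m$ so that the diagonals of $\QQ$ have lambda lengths in $[0.9,1)$ in $Y=\Phi_{\QQ,m}(Z)$. Then all sides of $\QQ$ are visible in $Y$, and the $K$ diagonals are the only arcs of $Y$ with lambda length less than $1$.
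\end{lem}

\begin{proof}
Call the lifts of the sides \emph{walls}. They cut the universal cover of $Y$ into convex pieces. We first check that if $v$ is a cusp of a piece, then $H_v$ meets only those walls of this piece which end at $v$. For a piece outside the quadrilaterals this holds because it holds in $Z$. For a switched quadrilateral, \eqref{eq:corner} and \eqref{eq:ratio} show that the corners of $pqw$ and $pqw'$ are at most $1/0.81$ at $p$ and $q$, and at most $A^{-2}$ at $w$ and $w'$. All of them are less than $2$, as required.

Suppose that some wall meets $H_v$ and does not end at $v$. Follow the ray from a point of the intersection to $v$. The last wall which this ray meets bounds a piece with cusp $v$, meets $H_v$, and does not end at $v$. This is a contradiction, so all walls are visible.

If $\lambda(v,v')<1$, then $vv'\subset H_v\cup H_{v'}$. By visibility $vv'$ crosses no wall, so it lies in one piece. In the pieces outside the quadrilaterals, including their boundaries, all lambda lengths are still at least $A$. In a switched quadrilateral the Ptolemy relation gives $\lambda(w,w')\ge2A^2$. Only the diagonals $pq$ remain.
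\end{proof}

\begin{thm}\label{thm:switch}
Let $1\le N\le g$, $L\ge20$ and $\rho=NL/g\le1$. Let $\mathcal B\subset\M_{g,N}$ be a measurable set of surfaces which are $\rho$-separated for every decoration with lengths in $[L,2L]$. Then
\[
\Vol(\mathcal B)\le\bigl(C\log(2/\rho)\bigr)^N e^{-c\rho^2g}\,V_{g,N}.
\]
\end{thm}

\begin{proof}
Put $K=\lfloor c_1\rho^2g/(1000e)\rfloor$. We may assume that $K\ge1$, since otherwise the bound is trivial for large $C$. Let $\widehat{\mathcal B}$ be the set of surfaces in $\mathcal B$ with all decorations having lengths in $[L,2L]$. Let $\widehat{\M}$ be the set of all decorated surfaces with lengths in $[L/(2\Lambda_0),4\Lambda_0L]$.

Let $\mathcal T$ be the set of triples $(Z,\QQ,m)$, where $Z\in\widehat{\mathcal B}$, $\QQ$ is an admissible $K$-system in $Z$, and $m$ is the unique vector given by Lemma~\ref{lem:after}. For such a triple $\lambda(p_j,q_j)<\kappa^{m_j}\le2\Lambda_0$. We define
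\[
\wt(Z,\QQ,m)=\prod_{j=1}^K\frac{\kappa^{m_j}}{\Lambda_0}\,\lambda(p_j,w_j)^{-2}\lambda(p_j,w_j')^{-2}.
\]
By Lemma~\ref{lem:systems}, the triples of $\mathcal T$ over each $Z\in\widehat{\mathcal B}$ have total weight at least $(c_1\rho^2g)^K$.

Consider the map $(Z,\QQ,m)\mapsto(\Phi_{\QQ,m}(Z),\QQ,m)$. Over the decorated Teichm\"uller space it is a bijection which preserves the product of $\nu$ and the counting measure. It commutes with the mapping class group, so it descends to a measure preserving bijection of the space of triples over the moduli space. It also preserves $\wt$, because the lambda lengths of the sides do not change. Let $\mathcal T'$ be the image of $\mathcal T$. By \eqref{eq:corner}, the switching changes each corner by a factor between $1/(2\Lambda_0)$ and $2\Lambda_0$. So $\mathcal T'$ lies over $\widehat\M$.

Fix $Y\in\widehat\M$ and consider the triples of $\mathcal T'$ over $Y$. If there are any, then by Lemma~\ref{lem:after} the surface $Y$ determines the set of their diagonals. There are $2^KK!$ ways to order and orient them. Given an oriented diagonal $pq$, the side $pw$ is visible, has lambda length at least $A$, and has a foot within distance $2$ of the foot of $pq$, on a prescribed side. By Lemma~\ref{lem:visible}(a), the sum of $\lambda(p,w)^{-2}$ over all possible $w$ is at most $5$. The same holds for $w'$. Finally, the sum of $\kappa^{n}/\Lambda_0$ over the integers $n$ with $\kappa^n\le2\Lambda_0$ is at most $20$. Hence the total weight over $Y$ is at most $1000^KK!$.

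Integrating $\wt$ over $\mathcal T$ and over $\mathcal T'$ we obtain
\[
(c_1\rho^2g)^K\,\nu(\widehat{\mathcal B})\le(1000K)^K\,\nu(\widehat\M),
\]
so $\nu(\widehat{\mathcal B})\le e^{-K}\nu(\widehat\M)$. By \eqref{eq:Penner} this means that
\[
(\log2)^N\Vol(\mathcal B)\le e^{-K}\bigl(\log(8\Lambda_0^2)\bigr)^NV_{g,N}.\qedhere
\]
\end{proof}

The lower bound uses nothing but the local geometry.

\begin{lem}\label{lem:lower}
Let $r\ge1$. If $\inj_X\ge3r$ on at least half of the area of a closed hyperbolic surface $X$, then $D(X,r)\ge c\,re^{-r}$.
\end{lem}

\begin{proof}
Let $V$ be a maximal $1$-separated subset of $\{\inj_X\ge3r\}$, so that $|V|\ge c\area X$. Join two points of $V$ if their distance is less than $2r$. All degrees are at most $Ce^{2r}$. To count the edges among the neighbours of a vertex $v$ we may work in $\HH$. If $d(v,x)=t$ and $o$ is the midpoint of $v$ and $x$, then every point $y$ satisfies
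\[
\cosh d(y,v)+\cosh d(y,x)=2\cosh(t/2)\cosh d(y,o).
\]
So for $t<2r$ the points $v$ and $x$ have at most $Ce^{2r-t/2}$ common neighbours. Summing over $x$, the neighbours of $v$ span at most $Ce^{3r}$ edges.

By \cite{AKS}, if $2\le f\le\Delta^2$, then a graph with degrees at most $\Delta$ in which every neighbourhood spans at most $\Delta^2/f$ edges has chromatic number at most $C\Delta/\log f$. Taking $\Delta=Ce^{2r}$ and $f=e^r$, we find an independent set of size at least $cre^{-2r}|V|$. It is the set of centres of an $r$-packing.
\end{proof}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that for every $r\ge1$ we have
\[
\lim_{g\to\infty}\PP_g\bigl(c\,re^{-r}\le D(X,r)\le C\,re^{-r}\bigr)=1.
\]
\end{thm}

\begin{proof}
The lower bound follows from \eqref{eq:BS} and Lemma~\ref{lem:lower}. Since $D(X,r)\le1$, in proving the upper bound we may assume that $r$ exceeds any given absolute constant. For a large absolute constant $C_2$ put
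\[
s=r-1,\qquad L=\frac{e^{s}}{2A},\qquad N=\lceil C_2\,re^{-2r}g\rceil,\qquad\rho=\frac{NL}{g}.
\]
For large $r$ and $g$ we have $L\ge20$, $N\le g$ and $e^{-r}\le\rho\le1$. Put $\ell=C_0e^r$ and $R=2\ell+r+1$. These numbers do not depend on $g$.

Let $\mathcal A\subset\M_g$ be the set of surfaces having an $r$-packing by $N$ disks whose centres have injectivity radius greater than $R$. If $X\notin\mathcal A$ has an $r$-packing by $2N$ disks, then $N$ of these disks lie in $\{\inj_X\le R+r\}$. By \eqref{eq:BS}, the probability of this tends to $0$. A packing by fewer than $2N$ disks has density at most $Cre^{-r}$. So it remains to show that $\PP_g(\mathcal A)\to0$.

Let $\mathcal B\subset\M_{g,N}$ consist of the surfaces $X\setminus\{p_1,\dots,p_N\}$, where the $p_i$ are the centres of an $s$-packing and $\inj_X(p_i)>R-1$. By Lemma~\ref{lem:cusps}, every such surface is $\rho$-separated for every decoration with lengths in $[L,2L]$. Indeed, part (a) gives (S1), and part (b) gives (S3) because $L/e>7$ and $C_0/\rho\le\ell$.

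Given $X\in\mathcal A$, we obtain a point of $\mathcal B$ by labelling the centres in any order and moving each of them by less than $1$. Hence Lemma~\ref{lem:volume} gives $\Vol(\mathcal B)\ge c^NN!\Vol(\mathcal A)$. Combining this with Theorem~\ref{thm:switch} and \eqref{eq:V} we get
\[
\PP_g(\mathcal A)\le\Bigl(\frac{Cg\log(2/\rho)}{N}\Bigr)^Ne^{-c\rho^2g}\le\exp\bigl(CrN-c\rho^2g\bigr),
\]
with constants independent of $C_2$. Since $\rho^2g=N^2L^2/g\ge C_2rN/(2eA)^2$, the right-hand side is at most $e^{-N}$ if $C_2$ is large enough.
\end{proof}

\begin{cor}\label{cor:gap}
Let $X$ be a Weil--Petersson random surface, or a random cover of a fixed closed hyperbolic surface, and let $\varepsilon>0$. For every sufficiently large $r$ we have $D(X,r)\le\varepsilon\Dopt(r)$ with probability tending to one as the genus of $X$ tends to infinity.
\end{cor}

\begin{proof}
For $k\ge7$, the vertices of the regular triangulation of $\HH$ of degree $k$ are the centres of a periodic $r_k$-packing, where $\cosh r_k=1/(2\sin(\pi/k))$. Its density is $6(\cosh r_k-1)/(k-6)$, which tends to $3/\pi$. Since $r_k\to\infty$ and $r_{k+1}-r_k\to0$, shrinking the disks gives $\liminf_{r\to\infty}\Dopt(r)\ge3/\pi$. Now apply Theorem~\ref{thm:main} or Theorem~\ref{thm:covers}.
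\end{proof}

\section{Final remarks}

We do not know whether $D(X,r)$ converges in probability for a fixed $r$. Theorem~\ref{thm:main} also leaves open the asymptotic constant in front of $re^{-r}$, and we made no attempt to optimize the constants in the proof.

Our argument separates $D(X,r)$ from $\Dopt(r)$ only for large $r$. Is there any radius for which Weil--Petersson random surfaces are asymptotically optimal?

Random covers satisfy the analogue of \eqref{eq:BS} by the work of Magee and Puder \cite{MP}, so Lemma~\ref{lem:lower} applies to them. We expect that $re^{-r}$ is the true order in this model as well, but the exponent obtained below is smaller and depends on the base surface.

\appendix

\section{Random covers}\label{sec:covers}

Let $S=\HH/\Gamma$ be a closed hyperbolic surface of genus $h$. A \emph{random cover of degree $n$} is the cover $X_\varphi$ defined by a uniformly chosen $\varphi\in\Hom(\Gamma,S_n)$. In this section the constants may depend on $S$.

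\begin{thm}\label{thm:covers}
There are $C,\eta>0$ such that for every $r\ge1$ we have $D(X_\varphi,r)\le Ce^{-\eta r}$ with probability tending to one as $n\to\infty$.
\end{thm}

\begin{proof}
We reduce the problem to a free subgroup of $\Gamma$. By a theorem of Parlier \cite{Parlier}, $S$ has a nonseparating simple closed geodesic $\alpha$ whose length $l$ is at most the largest systole in genus $h$. That systole is $2\operatorname{arccosh}(1+\sqrt2)<\pi$ for $h=2$ (see \cite{Schmutz}), and it is at most $2\log(4h-2)$ in general \cite{Buser}. So $l<\pi(h-1)$. The group $F=\pi_1(S\setminus\alpha)$ is convex cocompact and free of rank $2h-1$. The surface $\HH/F$ consists of a core of area $4\pi(h-1)$ and two funnels. The function $e^{-t}$, where $t$ is the distance to the core, has Rayleigh quotient
\[
\frac{4l/3}{4\pi(h-1)+4l/3}<\frac14.
\]
By the Elstrodt--Patterson--Sullivan formula \cite{Sullivan87}, the critical exponent $\delta$ of $F$ is greater than $1/2$. Fix $o\in\HH$. By \cite{Sullivan79}, at least $ce^{\delta t}$ elements of $F$ move $o$ by at most $t$.

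Next we compare $\varphi|_F$ with a uniformly chosen element of $\Hom(F,S_n)$. Let $p(n)=e^{O(\sqrt n)}$ be the number of partitions of $n$. The Frobenius formula gives
\[
|\Hom(\Gamma,S_n)|=(n!)^{2h-1}\sum_\chi\chi(1)^{2-2h}\ge|\Hom(F,S_n)|,
\]
where $\chi$ runs over the irreducible characters. It also shows that the number of $\varphi$ with $\varphi(\alpha)=u$ is $(n!)^{2h-2}\sum_\chi|\chi(u)|^2\chi(1)^{2-2h}$. Hence $\PP(\varphi(\alpha)=u)\le p(n)/n!$. Summing over conjugacy classes, the centralizer of $\varphi(\alpha)$ has more than $p(n)^3$ elements with probability at most $1/p(n)$. Since $\Gamma$ is an HNN extension of $F$ along $\alpha$, the order of this centralizer bounds the number of extensions of $\varphi|_F$. Therefore every $E\subset\Hom(F,S_n)$ satisfies
\begin{equation}\label{eq:compare}
\PP(\varphi|_F\in E)\le\frac1{p(n)}+p(n)^3\,\frac{|E|}{|\Hom(F,S_n)|}.
\end{equation}

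We may assume that $r$ is large. Suppose that $X_\varphi$ has an $r$-packing by $N$ disks, and move each centre to a nearest point over $o$. We get a set $B$ of $N$ sheets such that the map $(b,\gamma)\mapsto b\cdot\varphi(\gamma)$ is injective on the pairs with $b\in B$ and $d(o,\gamma o)<r-\operatorname{diam}S$. As $F$ is quasiconvex, its Cayley tree has a subtree $W\ni1$ with $|W|\ge ce^{\delta r}$ whose $1$-neighbourhood $W^+$ consists of such elements $\gamma$.

Let $n_j$ be $N$ times the number of edges of $W^+$ labelled by the $j$th generator. Then $n_j\ge N|W|$. Write $(n)_k=n(n-1)\cdots(n-k+1)$. For a fixed $B$ and a uniform element of $\Hom(F,S_n)$, the probability that the map is injective on $B\times W^+$ is zero if $N|W^+|>n$. Otherwise it equals
\[
\frac{(n-N)_{\sum_jn_j}}{\prod_j(n)_{n_j}}\le\frac{(n-n_1)_{n_2}}{(n)_{n_2}}\le e^{-n_1n_2/n}\le\exp\bigl(-cN^2e^{2\delta r}/n\bigr).
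\]
There are at most $(en/N)^N$ sets $B$. For $N=\lceil Cre^{-2\delta r}n\rceil$ with a large $C$, the probability that some $B$ works is thus at most $e^{-N}$. By \eqref{eq:compare}, with probability tending to one $X_\varphi$ has no $r$-packing by $N$ disks. Then $D(X_\varphi,r)\le Cre^{-(2\delta-1)r}$, and any positive $\eta<2\delta-1$ will do.
\end{proof}

\end{document}
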